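\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mat}{\mathbf{M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}

\title{Extremal Matroids from Linear Algebra:\\
A Short Proof of the Balcan--Harvey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid rank functions are among the most basic submodular functions, yet they can be
extremely irregular. Balcan and Harvey found super-polynomially many subsets of $[n]$ whose
ranks can be set, independently for each subset, either to $n^{1/3}$ or to a polylogarithmic
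value. This theorem is the source of their $\tilde{\Omega}(n^{1/3})$ lower bounds for learning
and sketching submodular functions. In this work we give a short, self-contained proof of it,
with no loss in the parameters.

Our matroids are defined by linear relations instead of inequalities. On any small set of
elements these relations form a vector space, so the exchange axiom is inherited from linear
algebra. The proof uses neither uncrossing nor any property of submodular functions.
\end{abstract}

\section{Introduction}

Submodular functions express the principle that an item is worth less to someone who already
owns more. They are a standard modeling tool in optimization, economics and machine learning,
so it is natural to ask how much information is needed to describe one approximately. Goemans
et al.~\cite{GHIM} showed that $n$ numbers determine a normalized, monotone, submodular function
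on $n$ items to within a factor $\sqrt{n}$. Balcan and Harvey~\cite{BH} showed that
polynomially many bits, samples or queries cannot achieve a factor $o(n^{1/3}/\log n)$, even
for matroid rank functions.

Their lower bounds rest on one structural result \cite[Theorem 1]{BH}. Formally, let
$k \geq 8$ and $k = 2^{o(n^{1/3})}$. Then there are $k$ subsets of $[n]$, each of size
$n^{1/3}$, with the following property: however we label them \textsc{Low} or \textsc{High},
some matroid gives rank $8 \log k$ to all the \textsc{Low} sets and rank $n^{1/3}$ to all the
\textsc{High} sets. In this work we derive this result from elementary linear algebra and a
union bound.

\subsection{Our Results and Techniques}

\paragraph{A construction by linear relations}
Let $b$ and $d$ be the desired low and high ranks. Regard the ground set as $n$ vectors in
general position in $\bR^b$, so that any $b+1$ of them satisfy a linear relation. We forget
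most of these relations and keep only the \emph{short} ones, which are the sums of relations
taken from at most $d$ of the \textsc{Low} sets. A set is independent if it has at most $d$
elements and satisfies no nonzero short relation.

The analysis needs a single estimate. If the $k$ sets are random, then a sum of nonzero
relations from $j \leq 2d$ different sets involves at least $2j$ elements. It follows that the
short relations on any $2d$ elements form a vector space, which gives the exchange axiom. It
also follows that such a sum cannot vanish, which makes the \textsc{High} sets independent. The
\textsc{Low} sets have rank exactly $b$ by general position.

\paragraph{Parameters and consequences}
We obtain the theorem for every low rank $b$ with $2\log_2 k + 9 \leq b \leq d$, a range that
includes the value $8 \log k$. For completeness we also deduce the lower bounds for learning
and sketching.

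\subsection{Related Work}

\paragraph{Matroids from expanders}
Balcan and Harvey~\cite[Section 3.1]{BH} define independence by a system of inequalities, one
for each small subfamily of \textsc{Low} sets, whose right-hand sides are corrected for
overlaps. They prove that a system of inequalities defines a matroid if its tight constraints
can be uncrossed. They verify this condition using the minimizers of a submodular slack
function (in a proof simplified by Vondr\'ak), and extend it to a truncated system under a
largeness hypothesis. Three expansion estimates then establish that hypothesis, the low ranks
and the high ranks. Chawla, Teng and Tzamos~\cite{CTT} reuse this machinery in mechanism design.

Recently Elmachtoub, Natura and Neuwohner~\cite[Lemma 23]{ENN} built a related matroid from an
expander, for a lower bound on facility location. They define its rank function by minimizing a
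submodular function over admissible witnesses, and prove submodularity by uncrossing two
witnesses.

We keep two ideas from \cite{BH}: the sets should form a lossless expander, and only a bounded
number of them should be allowed to act together. The difference is in the passage from the
expander to the matroid. We need no system of inequalities and no formula for the rank, and so
there is nothing to uncross. We have not seen this route to the theorem elsewhere.

\paragraph{Sums of few linear equations}
The principle behind our estimate is well known in coding theory and proof complexity. Sipser
and Spielman~\cite{SS} used expansion to find coordinates that cannot cancel. The fact that a
sum of moderately many expanding equations has large support underlies the lower bounds on
resolution width~\cite{BW} and Gaussian width~\cite{BI}. It also underlies the sum-of-squares
lower bounds of Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck}, which
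Tulsiani~\cite{Tulsiani} extended to constraints given by linear codes. Our contribution is to
observe that this principle, applied to Vandermonde relations, produces the required matroids.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the construction and
its analysis, including the existence of the expander. Section~\ref{sec:learning} treats
learning and sketching.

\section{Preliminaries: Matroids and Linear Relations}
\label{sec:prelim}

\subsection{Notation}
We write $[n] = \{1,\ldots,n\}$ and $S+x = S \cup \{x\}$. Logarithms are to base $2$. The unit
vectors of $\bR^n$ are $e_1,\ldots,e_n$. A vector $v \in \bR^n$ has \emph{support}
$\supp(v) = \{x : v(x) \neq 0\}$ and \emph{weight} $\wt(v) = |\supp(v)|$. A set $S$
\emph{supports} $v$ if $\supp(v) \subseteq S$.

\subsection{Matroids and Linear Relations}
A \emph{matroid} $\mat = ([n],\cI)$ is given by a family $\cI$ of \emph{independent} sets that
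contains $\emptyset$, is closed under taking subsets, and obeys the \emph{exchange axiom}: for
$I,I' \in \cI$ with $|I|<|I'|$, some $x \in I' \setminus I$ has $I+x \in \cI$. The largest size
of an independent subset of $S$ is denoted $\rank_\mat(S)$. By the Steinitz exchange lemma,
linear independence in any vector space obeys the exchange axiom.

Given a positive integer $b$, call $v \in \bR^n$ a \emph{relation} if
\[
    \sum_{x \in [n]} v(x) \, x^s ~=~ 0 \qquad \text{for } s = 0,1,\ldots,b-1.
\]
The relations form a vector space.

\begin{fact}
\label{fact:vandermonde}
A set $S \subseteq [n]$ supports a nonzero relation if and only if $|S| \geq b+1$.
\end{fact}

\begin{proof}
We have $b$ homogeneous equations in $|S|$ unknowns. If $|S|>b$ they have a nonzero solution.
Otherwise the first $|S|$ of them form an invertible Vandermonde system.
\end{proof}

\section{A Linear-Algebraic Family of Extremal Matroids}
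\label{sec:main}

This section proves the following form of the Balcan--Harvey theorem.

\begin{theorem}
\label{thm:main}
Let $n,k,d,b$ be positive integers with $2\log k + 9 \leq b \leq d \leq n^{1/3}$. There are
distinct sets $A_1,\ldots,A_k \subseteq [n]$, each of size $d$, such that for every
$B \subseteq [k]$ some matroid $\mat_B$ on $[n]$ satisfies
\begin{equation}
\label{eq:ranks}
    \rank_{\mat_B}(A_i) ~=~
    \begin{cases}
        b & \text{if } i \in B, \\
        d & \text{if } i \in [k] \setminus B.
    \end{cases}
\end{equation}
\end{theorem}

To recover \cite[Theorem 1]{BH}, take $d = n^{1/3}$ and $b = 8\log k$, rounding down if these
are not integers. The hypothesis $k \geq 8$ gives $b \geq 2\log k+9$, and would do so even for
$b = \lfloor 8 \ln k \rfloor$. The hypothesis $k = 2^{o(n^{1/3})}$ gives $b \leq d$ for
large $n$.

\subsection{Discussion of Theorem~\ref{thm:main} and Idea of the Construction}

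Given sets $A_1,\ldots,A_k$, let $V_i$ be the vector space of relations supported by $A_i$. A
natural way to lower the rank of $A_i$ to $b$ is to work modulo $V_i$. This suggests the linear
matroid of $e_1,\ldots,e_n$ in the quotient of $\bR^n$ by $\sum_{i \in B} V_i$.

When the $A_i$ are disjoint this works, and it gives a partition matroid. When $k>n$ and $b<d$
it must fail. By counting dimensions, some $V_i$ lies in $V_1+\cdots+V_{i-1}$, so lowering the
first $i-1$ sets lowers $A_i$ as well. However, if the sets overlap very little, then any such
unwanted consequence takes many of them to derive. We will therefore accept only those
relations that can be derived from few sets.

\subsection{The Matroid Construction}

Let $1 \leq b \leq d$ be integers, and let $A_1,\ldots,A_k \subseteq [n]$ be sets of size $d$.
We measure the overlap of the sets indexed by $J \subseteq [k]$ by
\[
    R(J) ~:=~ d\,|J| - \Big| \bigcup_{i \in J} A_i \Big|.
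\]
If we list the elements of these sets, one set after another, then $R(J)$ is the number of
entries that repeat an earlier entry. The expansion property that we require is
\begin{equation}
\label{eq:expansion}
    R(J) ~\leq~ \frac{b-1}{2}\,|J| \qquad \forall J \subseteq [k],~ |J| \leq 2d.
\end{equation}

\begin{definition}
Fix $B \subseteq [k]$. A relation is \emph{short} if it lies in $\sum_{i \in J} V_i$ for some
$J \subseteq B$ with $|J| \leq d$. Let
\[
    \cI_B ~:=~ \big\{\, I \subseteq [n] \::\: |I| \leq d
        \text{ and $I$ supports no nonzero short relation} \,\big\}.
\]
\end{definition}

\begin{theorem}
\label{thm:construction}
If \eqref{eq:expansion} holds then, for every $B \subseteq [k]$, the pair
$\mat_B = ([n],\cI_B)$ is a matroid satisfying \eqref{eq:ranks}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:construction}}

Expansion enters only through the following lemma, which says that relations from different
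sets cannot cancel too much.

\begin{lemma}
\label{lem:weight}
Let $J \subseteq [k]$ with $|J| \leq 2d$, and let $v_i \in V_i$ be nonzero for each $i \in J$.
Then $\wt\big(\sum_{i \in J} v_i\big) \geq 2|J|$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:vandermonde}, the vectors $v_i$ have at least $(b+1)|J|$ nonzero entries in
total. An element lying in $m \geq 2$ of the sets $A_i$, $i \in J$, carries at most
$m \leq 2(m-1)$ of these entries, and it contributes $m-1$ to $R(J)$. So at least
\[
    (b+1)|J| - 2R(J) ~\geq~ 2|J|
\]
of the entries are at elements lying in just one of the sets. These entries survive in the sum.
\end{proof}

The theorem consists of the next three claims.

\begin{claim}
$\mat_B$ is a matroid.
\end{claim}

\begin{proof}
The family $\cI_B$ contains $\emptyset$ and is closed under taking subsets. Let
$I,I' \in \cI_B$ with $|I|<|I'|$. Put $X = I \cup I'$, and let $W$ be the set of short
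relations supported by $X$.

We first show that $W$ is a vector space. It contains $0$. Let $w$ be a linear combination of
two members of $W$. After collecting terms with the same index and dropping zero terms, we have
$w = \sum_{i \in J} v_i$ with $J \subseteq B$, $|J| \leq 2d$ and $0 \neq v_i \in V_i$. Since
$X$ supports $w$, Lemma~\ref{lem:weight} gives
\[
    2|J| ~\leq~ \wt(w) ~\leq~ |X| ~\leq~ 2d.
\]
Hence $w$ is short, and $w \in W$.

A set $S \subseteq X$ of size at most $d$ therefore belongs to $\cI_B$ exactly when the vectors
$(e_x)_{x \in S}$ are linearly independent in $\bR^n/W$. Since $|I|+1 \leq |I'| \leq d$, the
Steinitz exchange lemma gives an $x \in I' \setminus I$ with $I+x \in \cI_B$.
\end{proof}

\begin{claim}
If $i \in B$ then $\rank_{\mat_B}(A_i) = b$.
\end{claim}

\begin{proof}
Every relation supported by $A_i$ is short. So, by Fact~\ref{fact:vandermonde} and since
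$b \leq d$, a subset of $A_i$ is independent exactly when it has at most $b$ elements.
\end{proof}

\begin{claim}
If $i \notin B$ then $\rank_{\mat_B}(A_i) = d$.
\end{claim}

\begin{proof}
Otherwise $A_i$ supports a nonzero short relation $w = \sum_{j \in J} v_j$, where
$J \subseteq B$, $|J| \leq d$ and $0 \neq v_j \in V_j$. Note that $i \notin J$, and put
$v_i := -w$, a nonzero member of $V_i$. Then $\sum_{j \in J+i} v_j = 0$ and
$1 \leq |J+i| \leq 2d$, contradicting Lemma~\ref{lem:weight}.
\end{proof}

\subsection{Choosing the Sets: Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:construction}, it remains to find distinct sets satisfying
\eqref{eq:expansion}. We use the usual method of counting repeats in a random family; compare
\cite[Theorem 4.4]{Vadhan} and \cite[Section 6.2]{BH}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $d$ disjoint blocks of size $d^2$ in $[n]$. Form each $A_i$ by picking one element from
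every block, with all picks uniform and independent.

Fix $J \subseteq [k]$ of size $j$, where $1 \leq j \leq 2d$, and reveal its $dj$ picks one at a
time. Fewer than $j$ earlier picks lie in the current block. So, conditioned on the past, the
current pick is a repeat with probability at most $j/d^2 \leq 2/d$. Therefore
\[
    \mathbf{E}\big[\, 2^{R(J)} \,\big] ~\leq~ (1+2/d)^{dj} ~\leq~ e^{2j} ~\leq~ 8^j.
\]
Our hypothesis on $b$ says that $2^{(b-1)/2} \geq 16k$. By Markov's inequality, $J$ violates
\eqref{eq:expansion} with probability at most $8^j/(16k)^j = (2k)^{-j}$. There are at most
$k^j$ sets $J$ of size $j$, so \eqref{eq:expansion} fails with probability at most
$\sum_{j=1}^{2d} 2^{-j} < 1$.

Fix an outcome in which \eqref{eq:expansion} holds. The case $|J|=2$ shows that any two of the
sets share at most $b-1<d$ elements, so the sets are distinct.
\end{proof}

\section{Implications for Learning and Sketching}
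\label{sec:learning}

We now recover the lower bound for PMAC-learning, with or without value queries. The deduction
is the counting argument of \cite[Section 4.3 and Appendix C.3]{BH}. Given a target $f^*$ and a
factor $\alpha$, say that a function $f$ \emph{errs} on $S$ unless
$f(S) \leq f^*(S) \leq \alpha f(S)$.

\begin{theorem}
\label{thm:learning}
For every integer $c \geq 1$ there is a $\gamma>0$ such that, for all large $n$ and
$\alpha = \gamma n^{1/3}/\log n$, some distribution $D$ on $2^{[n]}$ has the following
property. Consider any randomized algorithm that sees at most $n^c$ values of its target, at
samples from $D$ or at adaptively chosen sets. For some matroid rank function $f^*$, with
probability at least $1/2$, the algorithm outputs a function that errs on at least a $1/4$
fraction of $D$.
\end{theorem}

\begin{proof}
Let $q = n^c$. Apply Theorem~\ref{thm:main} with $k = 8nq$, $d = \lfloor n^{1/3} \rfloor$ and
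$b = \lceil 2\log k \rceil + 9$. As $b = O(\log n)$, we can choose $\gamma$ so that
$\alpha < d/b$. Let $D$ be uniform on $A_1,\ldots,A_k$, and let $f^* = \rank_{\mat_B}$ for a
uniformly random $B \subseteq [k]$.

First fix a function $f$. The interval $[f(A_i), \alpha f(A_i)]$ cannot contain both $b$ and
$d$. So $f$ errs on $A_i$ with probability at least $1/2$, independently for different $i$. By
Hoeffding's inequality~\cite{Hoeffding}, the probability that fewer than $k/4$ of $k$ such
events occur is at most $e^{-k/8} = e^{-nq}$.

Now condition on the algorithm's coins and on the sequence of sample points, which are
independent of $B$. The output is then determined by at most $q$ values in $\{0,\ldots,d\}$, so
it is one of at most $(d+1)^q$ fixed functions. The probability that any of them errs on fewer
than $k/4$ of the sets is at most $(d+1)^q e^{-nq} \leq 1/2$. By averaging, some fixed $B$ has
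the required property.
\end{proof}

The same union bound applies to the at most $2^q$ functions that a fixed encoding can describe
with $q$ bits. Thus matroid rank functions have no polynomial-size sketches with approximation
factor $o(n^{1/3}/\log n)$.

\section{Conclusions}

We have shown that matroids with the extremal behavior discovered by Balcan and Harvey can be
obtained from vectors in general position, by keeping only the relations that have short
derivations. On any $2d$ elements the result is a linear matroid truncated at rank $d$, and the
exchange axiom never looks at more elements than that.

Our proof does not narrow the gap between the $\tilde{\Omega}(n^{1/3})$ lower bound and the
$O(\sqrt{n})$ upper bound for learning in \cite{BH}. The exponent $1/3$ enters in just one
place, the choice of $d$ blocks of size $d^2$.

\end{document}
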